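\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\bk}{\bar\kappa}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\title{Turning waves from arbitrarily small data\\ for the inhomogeneous Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
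\begin{document}
\maketitle

\begin{abstract}
We prove that, in a layered porous medium, turning requires neither a large slope nor a large contrast between the layers. For the two-phase Muskat problem with a permeability jump across a horizontal line, every graph that crosses the line with nonzero slope overturns immediately. This holds for every nonzero jump and every weak solution, and we determine the shape of the overhang, whose size is of order $t\log(1/t)$. When the jump is replaced by an analytic transition of small thickness $\delta$, we construct an analytic solution that develops a classical turning singularity at a time asymptotic to an explicit multiple of $\delta/\log(1/\delta)$. Consequently every non-flat analytic periodic graph, including those that are globally regular in a homogeneous medium, turns in some analytic medium that is uniformly as close to homogeneous as one wishes.
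\end{abstract}

\section{Introduction}

This paper concerns the interface between two incompressible fluids of equal viscosity and different densities, moving under gravity in a two-dimensional porous medium made of horizontal layers. Fresh and salt water in a stratified aquifer are the standard example. As in \cite{GG}, the interface has a \emph{turning singularity} at time $T$ if it remains a smooth curve, is a graph before $T$, has a vertical tangent at $T$, and is not a graph just afterwards. We ask whether the medium can produce such a singularity from data that would otherwise be harmless.

We normalize the viscosity, the gravity and the density difference to $1$, so that $\rho=1$ in the heavy fluid and $\rho=0$ in the light one. Darcy's law, incompressibility and conservation of mass read
\begin{gather}
u=-\kappa(y)(\nabla p+\rho e_2),\qquad \dv u=0,\label{darcy}\\
\pa_t\rho+\dv(\rho u)=0.\label{mass}
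\end{gather}
Initially the heavy fluid lies below a graph, $\rho_0=\mathbf 1_{\{y<f_0(x)\}}$. Given $\kappa_+,\kappa_->0$, set
\[
\bk=\frac{\kappa_++\kappa_-}2,\qquad \K=\frac{\kappa_+-\kappa_-}{\kappa_++\kappa_-}.
\]
The permeabilities that we consider are the step function of \cite{BCG,GG} and its analytic regularization:
\begin{equation}\label{media}
\kappa_0(y)=\kappa_+\mathbf 1_{\{y>0\}}+\kappa_-\mathbf 1_{\{y<0\}},\qquad
\kappa_\delta(y)=k(y/\delta),\quad k(Y)=\bk(1+\K\tanh Y).
\end{equation}

In a homogeneous medium the problem is locally well posed for graphs \cite{CG}. Turning singularities were found by Castro, C\'ordoba, Fefferman, Gancedo and L\'opez-Fern\'andez \cite{CCFGL}, and smoothness can be lost after turning \cite{CCFG}. These are large-data phenomena. Small data give global solutions \cite{CCGS}, and so do all data with slope less than $1$, by a theorem of Cameron \cite{Cam}. C\'ordoba, G\'omez-Serrano and Zlato\v s \cite{CGZ} raised the question of how small the initial slope of a turning wave can be.

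For the medium $\kappa_0$, Berselli, C\'ordoba and Granero-Belinch\'on \cite{BCG} proved local existence and turning. G\'omez-Serrano and Granero-Belinch\'on \cite{GG} showed by a computer-assisted proof that the jump can promote or prevent turning for a short time, for curves that already have a vertical tangent. Further local theory and global results for small and medium-sized data are in \cite{PC,GS,PS}. All these papers assume that the interface stays away from the discontinuity. Interfaces that cross it have been studied formally in hydrology \cite{BS}, but we know of no rigorous result on their evolution. The closest work is that of Zlato\v s \cite{Z1,Z2} on interfaces touching an impervious bottom. He showed that zero contact angle is the natural condition there, and obtained singularities from small data, along which the slope stays bounded.

We prove three things. First, if $\K\ne0$, a graph that crosses the discontinuity with nonzero slope overturns at once. The result is local, so it applies to periodic, asymptotically flat and confined media alike, and it requires no regularity of the solution. In particular the small-data theorems of \cite{GS,PS} fail without the no-contact hypothesis. Second, we treat graphs with a corner at the crossing, and obtain an explicit region of angles and permeabilities in which overturning occurs. Finally, we show that the phenomenon is not an artifact of the discontinuity: in the medium $\kappa_\delta$ it is a classical turning singularity of an analytic solution. So the slope threshold asked for in \cite{CGZ} is zero among smooth media with $|\kappa-1|\le\ep$, for every $\ep>0$. To our knowledge these are the first turning waves for the Muskat problem with small initial slope.

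The mechanism is the following. The interface is a vortex sheet whose strength is proportional to $\kappa$. At a crossing this strength jumps, which creates a logarithmically large horizontal pressure gradient, proportional to $\K$. The two layers respond to this gradient with different speeds, and their difference is again proportional to $\K$. The interface is therefore sheared at a rate proportional to $\K^2$, and the sign always puts heavy fluid above light fluid. In time $t$ this shear acts over a distance of order $t\log(1/t)$, whereas the parabolic smoothing only reaches a distance of order $t$. Motion of size $t\log(1/t)$ was found for corners in a homogeneous medium in \cite{GGHP}. Our way of isolating the logarithmic part of the velocity is modelled on the key lemma of Kiselev and \v Sver\'ak \cite{KS}, and the use of the Cauchy--Kowalevski theorem to pass through a vertical tangent comes from \cite{CCFGL}.

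The paper is organized as follows. In Section \ref{sec2} we study the Green function of a layered medium and derive the contour equation. The theorems are stated in Section \ref{sec3} and proved in Section \ref{sec4}.

\textbf{Notation:} points are written $z=(x,y)$ and $\zeta=(x',y')$. We put $\TT=\RR/2\pi\mathbb Z$ and $a^\pm=\max(\pm a,0)$, and $B_r$ is the disc of radius $r$ about the origin. We fix $H\ge2$. For $0\le\delta\le1$, a \emph{$\delta$-medium} is a measurable function $\kappa(y)$ with values between $\kappa_-$ and $\kappa_+$ that equals $\kappa_\delta$ for $|y|\le H$. Constants never depend on $\delta$ or on the choice of the $\delta$-medium.

\section{The contour equation}\label{sec2}

Write $u=(-\pa_y\psi,\pa_x\psi)$. Then \eqref{darcy} becomes
\begin{equation}\label{stream}
\LL\psi:=\dv(\kappa^{-1}\nabla\psi)=-\pa_x\rho .
\end{equation}
The field that behaves well across the layers is not $u$ but
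\[
v=\D\psi:=(-\kappa^{-1}\pa_y\psi,\ \pa_x\psi)=(u_1/\kappa,\ u_2).
\]
Where $\LL\psi=0$ it satisfies
\begin{equation}\label{CR}
\pa_yv_1=\kappa^{-1}\pa_xv_2,\qquad \pa_yv_2=-\kappa\,\pa_xv_1 .
\end{equation}
The next estimate is known \cite{CKV}; we include its short proof.

\begin{lem}\label{laminate}
If $\psi\in H^1$ and $\LL\psi=0$ in a disc of radius $r$, then
$|\D\psi|+r|\nabla\D\psi|\le Cr^{-1}\|\nabla\psi\|_{L^2}$ in the concentric disc of radius $r/2$.
\end{lem}
\begin{proof}
Take $r=1$. The coefficients do not depend on $x$, so Caccioppoli's inequality, applied to difference quotients, bounds every $\pa_x^nv$ in $L^2_{loc}$. By \eqref{CR} the same holds for $\pa_y\pa_x^nv$. A function $w$ with $w,w_x,w_y,w_{xy}\in L^2_{loc}$ is locally bounded. Hence $v$ and $\pa_xv$ are locally bounded, and \eqref{CR} bounds $\pa_yv$.
\end{proof}

On the cylinder $\TT\times\RR$ we use the Green function
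\[
G(z,\zeta)=\frac1{4\pi}\Big|\int_{y'}^y\kappa\Big|+G^\sharp(z,\zeta).
\]
Here $G^\sharp$ is the kernel of $\LL^{-1}$ on functions with zero mean in $x$, where $-\LL$ is coercive. The function $G$ is symmetric, depends on $x,x'$ only through $x-x'$, and solves $\LL_zG=\delta_\zeta$. For compactly supported $F\in L^2$, the function $\psi=-\int\nabla_\zeta G\cdot F\,d\zeta$ is the finite energy solution of $\LL\psi=\dv F$, and $\|\nabla\psi\|_{L^2}\le C\|F\|_{L^2}$. We put
\[
\G(z,\zeta)=\D_zG(z,\zeta).
\]

\begin{lem}\label{bounds}
If $|y|,|y'|\le H$ and $d$ is the distance from $z$ to $\zeta$ on the cylinder, then
\[
|\G|\le \frac Cd,\qquad |\nabla_z\G|+|\nabla_\zeta\G|\le \frac C{d^2},\qquad |\nabla_z\pa_{x'}\G|\le \frac C{d^3}.
\]
\end{lem}
\begin{proof}
Let $r=\min(d,1)/4$, and let $F$ be supported in the disc $B$ of radius $r$ about $\zeta$. Lemma \ref{laminate} and the energy estimate give $|\int\nabla_\zeta\G(z,\cdot)\cdot F|\le Cr^{-1}\|F\|_{L^2}$. By duality, $\|\nabla_\zeta\G(z,\cdot)\|_{L^2(B)}\le C/r$. The components of $\G(z,\cdot)$ are annihilated by $\LL$ in $B$, so Lemma \ref{laminate} gives $|\nabla_\zeta\G|\le Cr^{-2}$. The bound for $\nabla_z\G$ follows from $\pa_x\G=-\pa_{x'}\G$ and \eqref{CR}. The last bound is Lemma \ref{laminate} applied to $\pa_{x'}G(\cdot,\zeta)$.

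The mean of $\G(z,\cdot)$ over a horizontal circle not containing $z$ is $(\pm\frac1{4\pi},0)$. Thus $|\G|\le C$ when $|y-y'|\ge1$. Integrating $\nabla_\zeta\G$ vertically, away from $z$, gives $|\G|\le C/d$.
\end{proof}

\begin{lem}\label{limit}
Consider $\delta$-media, radii $r$ and points $z$ with $r\to0$, $\delta/r\to0$ and $|z|/r\to0$. Then, locally uniformly in $\zeta\in\RR^2\setminus\{0\}$,
\[
r\,\G(z,r\zeta)\longrightarrow\G_*(\zeta):=\frac{\big(\kappa_0(y')\,y',\ -\kappa_+\kappa_-\,x'\big)}{2\pi\bk\,|\zeta|^2}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{bounds}, the functions $r\G(rZ,r\zeta)$ are uniformly Lipschitz away from the diagonal and bounded by $C/|Z-\zeta|$. Pass to a convergent subsequence and fix $\zeta$ with $y'\neq0$. By dominated convergence the limit is $\D\Gamma$, where $\dv(\kappa_0^{-1}\nabla\Gamma)=\delta_\zeta$ in $\RR^2$ and $|\nabla\Gamma|\le C/|Z-\zeta|$. The difference of two such functions is harmonic near $\zeta$, and hence constant by Lemma \ref{laminate} on large discs.

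One such function is given by the method of images. Let $\kappa_e=\kappa_+\kappa_-/\bk$ and let $\bar\zeta=(x',-y')$. Then
\[
2\pi\Gamma(Z)=\begin{cases}
\kappa_0(y')\log|Z-\zeta|+(\kappa_e-\kappa_0(y'))\log|Z-\bar\zeta|&\text{in the layer containing }\zeta,\\
\kappa_e\log|Z-\zeta|&\text{in the other layer.}
\end{cases}
\]
Computing $\D\Gamma(0)$ from the second expression gives $\G_*(\zeta)$. The case $y'=0$ follows by continuity.
\end{proof}

Suppose now that $\delta>0$ and that the heavy fluid lies below a smooth embedded curve $z(\al)$ in $\{|y|<H\}$, with $z(\al+2\pi)=z(\al)+(2\pi,0)$. Then $\pa_x\rho$ is the measure $\pa_\al z_2\,d\al$ on the curve, and $\psi=-\int G(\cdot,z(\beta))\pa_\beta z_2(\beta)\,d\beta$. The jump of $u$ across the curve is tangential. Moving the curve with the average of the two traces of $u$, we obtain the contour equation
\begin{equation}\label{contour}
\pa_tz=\begin{pmatrix}\kappa(z_2)&0\\0&1\end{pmatrix}P[z],\qquad
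P[z](\al)=-\,\mathrm{P.V.}\!\int\G(z(\al),z(\beta))\,\pa_\beta z_2(\beta)\,d\beta ,
\end{equation}
where the integral is over one period. Its solutions are weak solutions of \eqref{darcy}--\eqref{mass}.

\section{Statement of the results}\label{sec3}

An overturned interface is unstable and may mix, so we state the first results in a very wide class of solutions.

\begin{defi}
A \textbf{\emph{relaxed solution}} of size $A$ in $B_1\times[0,T]$ consists of a density $0\le\rho\le1$, weakly continuous in time with $\rho(\cdot,0)=\rho_0$, a velocity $u$ that satisfies \eqref{darcy} for almost every $t$, and a vector field $m$, such that
\[
\pa_t\rho+\dv(\rho u+m)=0,\qquad \|u\|_{L^\infty_tL^2(B_1)}+\|m\|_{L^\infty}\le A .
\]
It is \textbf{\emph{overturned}} at time $t$ if $\rho(\cdot,t)$ does not agree almost everywhere with a function that is nonincreasing in $y$.
\end{defi}

The indicator function of the region below a graph is never overturned. Ordinary weak solutions correspond to $m=0$, and the field $m$ accommodates relaxations of the type studied in \cite{Otto,Sz}. Relaxed solutions exist for every bounded periodic $f_0$ (Lemma \ref{exist}). Nothing is assumed outside $B_1$, and by scaling any other disc would do.

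\begin{teo}\label{T1}
Let $\kappa=\kappa_0$ with $\K\neq0$. Suppose that $f_0(0)=0$ and that $f_0$ is differentiable at $0$, with $f_0'(0)=s>0$. Then every relaxed solution is overturned at all sufficiently small times $t>0$. More precisely, with $\lambda(t)=t\log(1/t)$,
\begin{equation}\label{profile}
\rho\big(\lambda(t)X,\lambda(t)Y,t\big)\longrightarrow
\mathbf 1\Big\{X>\frac Ys-\frac{\K s^2}{\pi(1+s^2)}\,\kappa_0(Y)\Big\}
\qquad\text{in }L^1_{loc}(\RR^2)\text{ as }t\to0 .
\end{equation}
\end{teo}

In the limit profile, heavy fluid lies on top of light fluid along a segment of length $2\bk\K^2s^2/(\pi(1+s^2))$; see Figure \ref{fig}. Negative slopes are covered by the reflection $x\mapsto-x$.

\begin{figure}[h]\centering
\begin{tikzpicture}
\fill[gray!25] (-4.5,-1.2)--(-0.5,0)--(-2,0)--(2,1.2)--(3.5,1.2)--(3.5,-1.2)--cycle;
\draw[dashed] (-4.8,0)--(3.5,0);
\draw[thick] (-4.5,-1.2)--(-0.5,0)--(-2,0)--(2,1.2);
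\node at (-2.5,0.8) {light};\node at (1,-0.7) {heavy};
\node at (3.1,0.3) {$\kappa_+$};\node at (3.1,-0.3) {$\kappa_-$};
\end{tikzpicture}
\caption{The limit profile \eqref{profile}.}\label{fig}
\end{figure}

\begin{rem}
In particular, no solution starting from $\ep\sin x$ remains a graph on any time interval, however small $\ep\neq0$ and $\K\neq0$ are. If $f_0$ is any nonconstant Lipschitz function, almost every level between $\inf f_0$ and $\sup f_0$ is crossed at a point with nonzero derivative. So the same conclusion holds for almost every position of the jump in that range.
\end{rem}

Theorem \ref{T1} is a special case of a result for corners. For $\theta_\pm\in(0,\pi/2)$ define
\begin{equation}\label{b}
b=\frac1{2\pi\bk}\Big(\kappa_-\sin^2\theta_--\kappa_+\sin^2\theta_+,\ \ \kappa_+\kappa_-\big(\sin\theta_+\cos\theta_+-\sin\theta_-\cos\theta_-\big)\Big).
\end{equation}
Let $\rho_*$ be the indicator function of the region below the graph of $X^+\tan\theta_+-X^-\tan\theta_-$.

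\begin{teo}\label{T2}
Let $\kappa=\kappa_0$. Suppose that $f_0(0)=0$, and that $f_0$ has right derivative $\tan\theta_+$ and left derivative $\tan\theta_-$ at $0$. For every relaxed solution, $\rho(\lambda(t)\,\cdot,t)\to\rho_*\circ\Phi^{-1}$ in $L^1_{loc}(\RR^2)$ as $t\to0$, where $\Phi$ is the time-one flow of the field $(\kappa_0(Y)b_1,b_2)$. The solution is overturned at all sufficiently small times if
\[
\Delta:=(\kappa_+-\kappa_-)\,b_1+b_2^+\cot\theta_-+b_2^-\cot\theta_+<0 .
\]
\end{teo}

\begin{rem}
For $\K\ne0$ the region $\Delta<0$ is open and contains the diagonal $\theta_+=\theta_-$. The vector $b$ vanishes for exactly one pair of angles, given by $\tan^2\theta_+=\kappa_-/\kappa_+$ and $\theta_++\theta_-=\pi/2$. If $\Delta\ge0$ the limit profile is not overturned, and we make no claim about scales smaller than $\lambda(t)$.
\end{rem}

For an analytic transition we obtain a classical singularity.

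\begin{teo}\label{T3}
Let $\K\neq0$, and let $f_0$ be real analytic and $2\pi$-periodic, with $|f_0|\le H-1$. Suppose that $f_0$ has a zero and that all its zeros are simple. Let $s$ be the largest value of $|f_0'|$ at a zero, and set
\[
\tau_*=\frac{\pi(1+s^2)}{\bk\,\K^2s^3},\qquad L=\log(1/\delta).
\]
Fix $\tau_1>\tau_*$ and $A>0$. For all sufficiently small $\delta>0$, the following holds in every $\delta$-medium.
\begin{enumerate}[(a)]
\item Equation \eqref{contour} has a solution for $0\le t\le\tau_1\delta/L$ that consists of embedded analytic curves and starts from $(\al,f_0(\al))$.
\item This solution has a turning singularity at a time $T_\delta=(\tau_*+o(1))\,\delta/L$. That is, $\min_\al\pa_\al z_1$ is positive for $t<T_\delta$, zero at $T_\delta$, and negative for $T_\delta<t\le\tau_1\delta/L$.
\item Every relaxed solution of size $A$ on the unit disc about a zero with $|f_0'|=s$ is overturned at time $\tau_1\delta/L$.
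\end{enumerate}
\end{teo}

\begin{coro}\label{C}
Let $0<\ep<1$.
\begin{enumerate}[(a)]
\item Every nonconstant analytic periodic graph develops a turning singularity before time $\ep$ in some analytic medium $\kappa(y)$ with $|\kappa-1|\le\ep$.
\item There is a single smooth medium $\kappa(y)$ with $|\kappa-1|\le\ep$ in which the graph of $5n+n^{-1}\sin x$ develops a turning singularity for every $n\ge1$.
\end{enumerate}
\end{coro}

\begin{rem}
If the slope is less than $1$, the same data give global smooth graphs when $\kappa\equiv1$ \cite{Cam}. The comparison between the two media is therefore global in time. In Theorem \ref{T3} the required thickness $\delta$ depends on the datum; we do not claim that arbitrarily small data turn for one fixed $\delta>0$.
\end{rem}

\section{Proof of the Theorems}\label{sec4}

Both proofs rest on the same fact. At distance $r$ from the crossing, each dyadic annulus between $r$ and $1$ contributes approximately $b\log2$ to the field $v$, and everything else contributes a bounded amount. After dividing by $\log(1/r)$, the equation becomes a linear transport equation with a small error. For weak solutions we pass to the limit by compactness. For classical solutions the error loses one derivative, and we control it in a scale of analytic spaces.

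\subsection{The sharp jump}

\begin{lem}\label{key}
Let $0\le\rho\le1$ and $u$ satisfy \eqref{darcy} in $B_1$, in a $\delta$-medium, with $\|u\|_{L^2(B_1)}\le A$. For $r\le1/4$,
\[
\frac1{|B_r|}\int_{B_r}|v-I_r|^2\le C_A,\qquad\text{where}\quad I_r=\int_{2r<|\zeta|<1}\pa_{x'}\G(0,\zeta)\,\rho(\zeta)\,d\zeta .
\]
In particular, the mean of $|u|$ over $B_r$ is at most $C_A\log(1/r)$.
\end{lem}
\begin{proof}
Let $\psi_1$ and $\psi_2$ be the finite energy solutions of \eqref{stream} on the cylinder with densities $\rho\mathbf 1_{B_{2r}}$ and $\rho\mathbf 1_{B_1\setminus B_{2r}}$. Then $\|\nabla\psi_1\|_{L^2}\le Cr$. For $z\in B_r$, Lemma \ref{bounds} gives
\[
|\D\psi_2(z)-I_r|\le Cr\int_{|\zeta|>2r}|\zeta|^{-3}\,d\zeta\le C .
\]
The remainder $\psi-\psi_1-\psi_2$ is annihilated by $\LL$ in $B_1$ and has bounded energy there, so Lemma \ref{laminate} applies to it. Finally, $|I_r|\le C\log(1/r)$ by Lemma \ref{bounds}.
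\end{proof}

We prove the convergence in a form that also gives Theorem \ref{T3}(c).

\begin{prop}\label{zoom}
Let $f_0$ be as in Theorem \ref{T2}. Let $t_n\to0$, $\lambda_n=\lambda(t_n)$, and $\delta_n\ge0$ with $\delta_n/\lambda_n\to\delta_*<\infty$. Let $\rho_n$ be relaxed solutions of size $A$ on $[0,t_n]$ in $\delta_n$-media. Then $\rho_n(\lambda_n\cdot,t_n)\to\rho_*\circ\Phi^{-1}$ in $L^1_{loc}(\RR^2)$, where $\Phi$ is the time-one flow of $(\kappa_{\delta_*}(Y)b_1,b_2)$.
\end{prop}
\begin{proof}
Write $\ell_n=\log(1/t_n)$ and $r_n=t_n\ell_n^2$. We use twice that if functions $g_n$ with values in $[0,1]$ converge weakly to an indicator function $g$, then they converge in $L^1_{loc}$. This follows from $|g_n-g|=(1-2g)(g_n-g)$.

\emph{Step 1: scales above $r_n$ do not move.} Let $\varphi\in C_c^\infty(\RR^2)$, $t\le t_n$, and let $r\ge r_n$ be small. The equation and Lemma \ref{key} give
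\[
\Big|\int\varphi(Z)\big(\rho_n(rZ,t)-\rho_0(rZ)\big)\,dZ\Big|\le C_{\varphi,A}\frac{t_n\log(1/r)}{r}\le\frac{C_{\varphi,A}}{\ell_n}.
\]
Also $\rho_0(r\,\cdot)\to\rho_*$ as $r\to0$. Hence $\rho_n(r\,\cdot,t)\to\rho_*$ in $L^1_{loc}$ along any sequence with $n\to\infty$, $r_n\le r\to0$ and $t\le t_n$.

\emph{Step 2: the velocity.} The contribution of one annulus to $I_r$ is
\[
J_n(r,t)=\int_{r<|\zeta|<2r}\pa_{x'}\G(0,\zeta)\,\rho_n(\zeta,t)\,d\zeta ,
\]
which is uniformly bounded. Along the sequences of Step 1 we have $\delta_n/r\to0$. By Lemmas \ref{bounds} and \ref{limit}, $r^2(\pa_{x'}\G)(0,r\,\cdot)$ converges weak-$*$ to $\pa_{x'}\G_*$ in $L^\infty(\{1<|\zeta|<2\})$. Therefore
\begin{equation}\label{shell}
J_n(r,t)\longrightarrow\int_{1<|\zeta|<2}\rho_*\,\pa_{x'}\G_*\,d\zeta=-\int_{\Gamma_*\cap\{1<|\zeta|<2\}}\G_*\,dy'=b\log2 ,
\end{equation}
where $\Gamma_*$ is the boundary of the wedge, oriented from left to right. In the integration by parts, the terms on the two circles cancel because $\G_*$ is homogeneous of degree $-1$. For the last equality, note that the ray $\zeta=\pm\sigma(\cos\theta_\pm,\sin\theta_\pm)$ contributes
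\[
\pm\frac1{2\pi\bk}\big(-\kappa_\pm\sin^2\theta_\pm,\ \kappa_+\kappa_-\sin\theta_\pm\cos\theta_\pm\big)\int_1^2\frac{d\sigma}\sigma .
\]

Thus for each $\ep>0$ there is $r_\ep>0$ such that $|J_n(r,t)-b\log2|\le\ep$ whenever $n$ is large, $r_n\le r\le r_\ep$ and $t\le t_n$. There are $(1+o(1))\ell_n/\log2$ dyadic annuli in this range. For fixed $R$, there are only $O(\log\ell_n)$ other annuli between $R\lambda_n$ and $1$. Hence $I_{R\lambda_n}/\ell_n\to b$ uniformly for $t\le t_n$. By Lemma \ref{key},
\[
\tilde u_n(Z,\tau):=\ell_n^{-1}u_n(\lambda_nZ,t_n\tau)\longrightarrow(\kappa_{\delta_*}(Y)b_1,b_2)\qquad\text{in }L^\infty\big(0,1;L^2_{loc}(\RR^2)\big).
\]

\emph{Step 3: the limit equation.} The densities $\tilde\rho_n(Z,\tau)=\rho_n(\lambda_nZ,t_n\tau)$ solve
\[
\pa_\tau\tilde\rho_n+\dv(\tilde\rho_n\tilde u_n+\tilde m_n)=0,\qquad |\tilde m_n|\le A/\ell_n .
\]
They are equicontinuous in $\tau$ in the weak topology. A subsequence therefore converges weakly, for every $\tau\in[0,1]$, to a bounded solution of
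\[
\pa_\tau\tilde\rho+\dv\big(\tilde\rho\,(\kappa_{\delta_*}(Y)b_1,b_2)\big)=0,\qquad\tilde\rho(\cdot,0)=\rho_* .
\]
This solution is unique and is transported by the flow. Indeed, if $b_2=0$ the equation has constant speed on almost every horizontal line. If $b_2\ne0$, the bi-Lipschitz, area-preserving change of variable $X\mapsto X-\frac{b_1}{b_2}\int_0^Y\kappa_{\delta_*}$ turns the field into the constant $(0,b_2)$. So $\tilde\rho(\cdot,1)=\rho_*\circ\Phi^{-1}$. This is an indicator function, so the convergence is strong.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
The convergence is Proposition \ref{zoom} with $\delta_n=0$. The limit is the indicator function of a set $\{X>g(Y)\}$, whose boundary consists of two half-lines parallel to the original ones and a segment joining them.

If $b_2\ge0$, the segment goes from $(\kappa_-b_1-b_2\cot\theta_-,0)$ to $(\kappa_+b_1,b_2)$. If $b_2\le0$, it goes from $(\kappa_-b_1,b_2)$ to $(\kappa_+b_1-b_2\cot\theta_+,0)$. In both cases the increment of $g$ along the segment is $\Delta$. If $\Delta<0$, the limit is not nonincreasing in $Y$. Monotonicity in $y$ is preserved by dilations and by $L^1_{loc}$ limits, so $\rho(\cdot,t)$ is overturned for all small $t>0$.

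When $\tan\theta_+=\tan\theta_-=s$, formula \eqref{b} gives $b=\big(-\K s^2/(\pi(1+s^2)),\,0\big)$. This yields \eqref{profile}, and $\Delta=-2\bk\K^2s^2/(\pi(1+s^2))<0$.
\end{proof}

\subsection{The analytic transition}

We divide all lengths, including the parameter $\al$, by $\delta$, and use the time $\tau=Lt/\delta$. We keep the letters $G$, $\G$, $P$ and $z$. The period is now $2\pi/\delta$, the permeability is $k(Y)$ for $|Y|\le H/\delta$, and Lemma \ref{bounds} holds in that region with the same constants. Equation \eqref{contour} becomes
\begin{equation}\label{resc}
\pa_\tau z=\frac1L\,\mathbf k(z_2)P[z],\qquad \mathbf k(Y)=\begin{pmatrix}k(Y)&0\\0&1\end{pmatrix},
\end{equation}
with initial curve $z^0(\al)=(\al,F(\al))$, where $F(\al)=f_0(\delta\al)/\delta$. Each derivative of $F$ of positive order is bounded in $|\operatorname{Im}\al|\le1$, uniformly for small $\delta$.

\subsubsection{Complex extension of the kernel}

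Let $Q(X,Y)=X^2+Y^2$.

\begin{lem}\label{complex}
Let $Z_0,Z_0'$ be real points in $\{|Y|\le(H-\frac12)/\delta\}$, at distance $d$ from each other.
\begin{enumerate}[(i)]
\item Given $d_0>0$, there are $c,C>0$ such that, if $d\ge d_0$, then $\G$ extends holomorphically to the complex ball of radius $c$ about $(Z_0,Z_0')$, with $|\G|\le C/d$ and $|\nabla\G|\le C/d^2$.
\item There are $c,C>0$ such that, near $(Z_0,Z_0)$,
\[
\G(Z,Z')=\frac{A_1(Z,Z')\,(Z-Z')}{Q(Z-Z')}+A_2(Z,Z')\log Q(Z-Z')+A_3(Z,Z').
\]
The matrix $A_1$ and the vectors $A_2,A_3$ are holomorphic and bounded by $C$ in the complex ball of radius $c$ about $(Z_0,Z_0)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use two classical facts about linear elliptic equations with analytic coefficients. First, a bounded solution extends holomorphically, with a comparable bound, to a complex neighborhood of any smaller ball \cite{MN}. Second, in the plane there is a local fundamental solution $S=S_1\log Q(Z-Z')+S_2$, with $S_1$ and $S_2$ holomorphic in all four variables \cite[Chapter 5]{Gar}. In both facts the radii and the bounds depend only on the ellipticity and on bounds for the coefficients in a complex neighborhood. They are uniform here, because $k$ and $1/k$ are bounded and holomorphic in a strip.

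(i) On the product of the discs of radius $\min(d_0,1)/4$ about $Z_0$ and $Z_0'$, consider
\[
G(Z,Z')-G(Z_0,Z_0')\qquad\text{and}\qquad G(Z,Z')-G(Z,Z_0')-G(Z_0,Z')+G(Z_0,Z_0').
\]
Both are annihilated by the elliptic operator $\LL_Z+\LL_{Z'}$. By Lemma \ref{bounds} and the symmetry of $G$, they are bounded by $C/d$ and $C/d^2$ respectively. The first fact and Cauchy's estimates give the bounds for $\G$ and $\nabla_{Z'}\G$. The bound for $\nabla_Z\G$ follows from $\pa_X\G=-\pa_{X'}\G$ and \eqref{CR}.

(ii) Take a disc about $Z_0$, of small fixed radius, on which $S$ is defined. For $Z'$ near $Z_0$, the function $(G-S)(\cdot,Z')$ is annihilated by $\LL$ in this disc. By the proof of (i), after we subtract a constant its boundary values extend to bounded holomorphic functions of $Z'$ in a complex neighborhood of $Z_0$. Solve the Dirichlet problem with these complex data. The solution is holomorphic in $Z'$ and bounded by the maximum principle, and the first fact extends it in $Z$. Thus $G-S$ is, up to a constant, bounded and holomorphic near $(Z_0,Z_0)$. Applying $\D_Z$ proves (ii).
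\end{proof}

\subsubsection{The nonlinear estimate}

Let $\HH^j$ be the space of $2\pi/\delta$-periodic functions with values in $\CC^2$, with norm $\sup_a\|w\|_{H^j(a,a+1)}$. We call a real curve $\xi$ \emph{$M$-admissible} if $\xi-z^0$ is periodic, $\|\xi-z^0\|_{C^2}\le M$, and the distance from $\xi(\al)$ to $\xi(\beta)$ on the cylinder is at least $|\al-\beta|/M$ for $|\al-\beta|\le\pi/\delta$. The point of the next lemma is that the logarithm $L$ is absent from \eqref{main}.

\begin{lem}\label{nonlinear}
For each $M$ there are $\ep_M,C_M>0$ with the following property. If $\delta$ is small and $\xi$ is $M$-admissible, then $P$ extends to a holomorphic map from the ball $\{\|z-\xi\|_{\HH^2}<\ep_M\}$ into $\HH^1$, and on this ball
\begin{equation}\label{main}
\|P[z]-P[z^0]\|_{\HH^1}\le C_M .
\end{equation}
Moreover $|P[z^0]|\le CL$.
\end{lem}
\begin{proof}
Put $\sigma=\al-\beta$. Split the integral with an even cutoff $\chi(\sigma)$ that equals $1$ near $0$ and has small support, depending on $M$. Then take $\ep_M$ small enough for Lemma \ref{complex} to apply to both pieces. Note that $z'$ is bounded in $C^{1/2}$.

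\emph{The near part.} We have $z(\al)-z(\al-\sigma)=\sigma\mu$, where $\mu=\int_0^1z'(\al-\theta\sigma)\,d\theta$, and $\operatorname{Re}Q(\mu)\ge1/(2M^2)$. By Lemma \ref{complex}(ii) the near part equals
\[
\mathrm{P.V.}\!\int\chi(\sigma)\Big(\frac{a_1}\sigma+a_2\log|\sigma|+a_3\Big)\,d\sigma ,
\]
where the $a_j$ are bounded holomorphic functions of $z(\al)$, $z(\al-\sigma)$, $\mu$ and $z'(\al-\sigma)$. Minkowski's inequality bounds the terms with $a_2$ and $a_3$ in $\HH^1$. The term with $a_1$ is bounded in $L^\infty$, since $a_1(\al,\sigma)-a_1(\al,0)=O(|\sigma|^{1/2})$. For its derivative, write
\[
\pa_\al a_1=e_0+e_1\,z''(\al-\sigma)+e_2\int_0^1z''(\al-\theta\sigma)\,d\theta ,
\]
where the $e_j$ are bounded and $e_j(\al,\sigma)-e_j(\al,0)=O(|\sigma|^{1/2})$. These differences produce the integrable kernel $|\sigma|^{-1/2}$. With $e_j(\al,0)$ in place of $e_j$, the first term vanishes by oddness. The other two are bounded multiples of averages of $\mathrm{P.V.}\int\chi(\sigma)z''(\al-\theta\sigma)\,d\sigma/\sigma$. These truncated Hilbert transforms have kernels supported in $[-1,1]$ and are bounded on $L^2$ uniformly in $\theta$.

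So the near part is bounded in $\HH^1$. The same bounds hold for the integrals over $|\sigma|>\ep$, uniformly in $\ep$. Those integrals are holomorphic in $z$, and hence so is their limit.

\emph{The far part.} This is
\[
E[z](\al)=-\int(1-\chi(\al-\beta))\,\G(z(\al),z(\beta))\,z_2'(\beta)\,d\beta ,
\]
which is holomorphic in $z$. By Lemma \ref{complex}(i), the $\al$ and $\beta$ derivatives of $(1-\chi)\G$ are $O((1+|\sigma|)^{-2})$. Thus $\pa_\al E[z]$ and $\pa_\al E[z^0]$ are bounded.

To compare the values, write $z_2'=F'+(z_2-F)'$. The contribution of $(z_2-F)'$ is bounded after an integration by parts, because $z_2-F$ is bounded. Since $z-z^0$ is bounded, the mean value theorem gives
\[
|\G(z(\al),z(\beta))-\G(z^0(\al),z^0(\beta))|\le C_M|\sigma|^{-2}
\]
for $|\sigma|$ larger than a constant depending on $M$. For the remaining $\sigma$ in the support of $1-\chi$, both kernels are bounded. This proves \eqref{main}. Finally, $|\G|\le C/d$ gives $|E[z^0]|\le C+C\int_1^{\pi/\delta}d\sigma/\sigma\le CL$.
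\end{proof}

\subsubsection{Construction of the solution}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Let $\XX^j_r$ be the space of periodic holomorphic functions on $|\operatorname{Im}\al|<r$, with norm $\sup_{|\eta|<r}\|w(\cdot+i\eta)\|_{\HH^j}$. Cauchy's estimate gives
\begin{equation}\label{cauchy}
\|w\|_{\XX^2_{r'}}\le \frac C{r-r'}\|w\|_{\XX^1_r},\qquad 0<r'<r\le1 .
\end{equation}
The map $P$ is holomorphic and commutes with translations of the parameter. Hence, if $z$ is holomorphic in a strip and the curves $z(\cdot+i\eta)$ lie in a ball of Lemma \ref{nonlinear}, then $P[z]$ is holomorphic in that strip, with $P[z](\al+i\eta)=P[z(\cdot+i\eta)](\al)$.

Apply this to $z^0$, and set $q=P[z^0]/L$. By \eqref{main}, $q(\al+i\eta)-q(\al)=O(1/L)$ in a fixed strip. So in a smaller fixed strip, $q$ is bounded and its first three derivatives are $O(1/L)$.

For a constant vector $q$, the flow of the field $\mathbf k(Y)q$ is
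\[
\Phi^\tau_q(X,Y)=\Big(X+q_1\int_0^\tau k(Y+\sigma q_2)\,d\sigma,\ \ Y+\tau q_2\Big).
\]
Define the reference curves $\xi^\tau(\al)=\Phi^\tau_{q(\al)}(z^0(\al))$ for $0\le\tau\le\tau_1$. They are $M$-admissible with $M$ independent of $\delta$. Indeed, $\xi^\tau-z^0$ is bounded in $C^2$, the maps $\Phi^\tau_q$ are uniformly bi-Lipschitz, and $|\Phi^\tau_{q(\al)}-\Phi^\tau_{q(\beta)}|\le C|\al-\beta|/L$.

We look for a solution of the form $z=\Phi^\tau_{q(\al)}(z^0(\al)+w(\al,\tau))$. Then \eqref{resc} is equivalent to
\begin{equation}\label{weq}
\pa_\tau w=\frac1LN(w,\tau),\qquad N(w,\tau)=\big(D\Phi^\tau_q(z^0+w)\big)^{-1}\,\mathbf k(z_2)\,\big(P[z]-P[z^0]\big),
\end{equation}
with $w=0$ at $\tau=0$. The matrix $D\Phi^\tau_q$ is triangular, with ones on the diagonal.

If $r\le r_0$ and $\|w\|_{\XX^2_r}<2R$, then $\|z(\cdot+i\eta)-\xi^\tau\|_{\HH^2}\le C(r_0+R)$ for $|\eta|<r$. Fix $r_0$ and $R$, independent of $\delta$, so that this is less than $\ep_M$. By Lemma \ref{nonlinear}, $N(\cdot,\tau)$ is a bounded holomorphic map from the ball of radius $2R$ in $\XX^2_r$ into $\XX^1_r$, and it is continuous in $\tau$. It is therefore Lipschitz on the ball of radius $R$. On that ball, \eqref{cauchy} gives
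\begin{equation}\label{CK}
\|N(w,\tau)-N(\tilde w,\tau)\|_{\XX^2_{r'}}\le\frac{C\|w-\tilde w\|_{\XX^2_r}}{r-r'},\qquad
\|N(w,\tau)\|_{\XX^2_{r'}}\le\frac C{r-r'} .
\end{equation}
Extend $N$ by $N(w,\tau)=N(w,\tau_1)$ for $\tau>\tau_1$.

The abstract Cauchy--Kowalevski theorem of Nishida \cite{Nis} states that, for a continuous right-hand side satisfying \eqref{CK}, the problem $w'=N$, $w(0)=0$ has a unique solution with $\|w\|_{\XX^2_r}<R$ for times less than $a(r_0-r)$. Here $a>0$ depends only on $C$, $R$ and $r_0$. We apply it in the time variable $\tau/L$. For small $\delta$ we have $\tau_1/L<ar_0/2$, so \eqref{weq} has a solution on $[0,\tau_1]$ with $\|w\|_{\XX^2_{r_0/2}}<R$. It is real on the real axis, by uniqueness. By \eqref{weq} and \eqref{CK},
\begin{equation}\label{small}
\|w\|_{C^1}+\|\pa_\tau w\|_{C^1}\le C/L .
\end{equation}
Thus $z$ is analytic, and it is embedded because it lies within $O(1/L)$ of $\xi^\tau$ in $C^1$.
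\end{proof}

\subsubsection{The turning time}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
By \eqref{small} and $q'=O(1/L)$,
\begin{equation}\label{mixed}
\pa_\tau\pa_\al z_1=q_1F'\,k'(F+\tau q_2)+O(1/L).
\end{equation}

We first compute $q$ where $|F(\al)|\le R_1$, for a fixed $R_1$. Since the zeros of $f_0$ are simple, $\delta\al$ is then within $O(\delta)$ of a zero $x_j$. Let $s_j=f_0'(x_j)$. In the original variables, split the integral $P[z^0](\al)$ into the pieces $r<|x'-x_j|<2r$, for dyadic $r$ between a large fixed multiple of $\delta$ and $1$. The rest of the integral is $O(1)$, by the proof of Lemma \ref{nonlinear}. Each piece is bounded. By Lemma \ref{limit}, as $r\to0$ and $\delta/r\to0$ each piece tends to
\[
-\int_{1<|\sigma|<2}\G_*(\sigma,s_j\sigma)\,s_j\,d\sigma=\Big(-\frac{\K s_j|s_j|}{\pi(1+s_j^2)},\ 0\Big)\log2 .
\]
There are $(1+o(1))L/\log2$ pieces. Hence $q(\al)\to\big(-\K s_j|s_j|/(\pi(1+s_j^2)),\,0\big)$ uniformly on this set.

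Now put
\[
\gamma(\al)=\frac{\bk\K^2|F'(\al)|^3}{\pi(1+F'(\al)^2)}\,\sech^2F(\al).
\]
Recall that $k'=\bk\K\sech^2$. Where $|F|\le R_1$, the right-hand side of \eqref{mixed} is $-\gamma(\al)+o(1)$. Where $|F|\ge R_1$, both $\gamma$ and the first term in \eqref{mixed} are $O(e^{-2R_1})$, because $q$ is bounded. Since $R_1$ is arbitrary,
\[
\pa_\tau\pa_\al z_1=-\gamma(\al)+o(1),\qquad \pa_\al z_1=1-\tau\gamma(\al)+o(1),
\]
uniformly in $\al$ and $\tau\le\tau_1$.

The function $|s|^3/(1+s^2)$ increases with $|s|$, so $\max\gamma\to1/\tau_*$. Thus $\min_\al\pa_\al z_1=1-\tau/\tau_*+o(1)$, and this minimum first vanishes at a time $\tau_\delta=\tau_*+o(1)$. At a point $\al$ where it vanishes we have $\gamma(\al)\ge1/(2\tau_1)$. At that point $\pa_\tau\pa_\al z_1<0$ throughout $[0,\tau_1]$, so $\pa_\al z_1<0$ for $\tau_\delta<\tau\le\tau_1$. We take $T_\delta=\tau_\delta\delta/L$.
\end{proof}

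\begin{proof}[Proof of Theorem \ref{T3}(c)]
After a translation and a reflection, $f_0(0)=0$ and $f_0'(0)=s$. Suppose that the claim fails along a sequence $\delta_n\to0$. Apply Proposition \ref{zoom} with $t_n=\tau_1\delta_n/\log(1/\delta_n)$, for which $\delta_*=1/\tau_1$. The limit is the indicator function of $\{X>g(Y)\}$, where
\[
g(Y)=\frac Ys-\frac{\K s^2}{\pi(1+s^2)}\,k(\tau_1Y),\qquad g'(0)=\frac1s\Big(1-\frac{\tau_1}{\tau_*}\Big)<0 .
\]
This limit is not nonincreasing in $Y$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Take $\kappa_\pm=1\pm\ep$. For (a), let $h$ be a regular value in the range of $f_0$. Apply Theorem \ref{T3} to $f_0-h$, with $H$ large, and use the medium $\kappa_\delta(y-h)$ with $\delta$ small. For (b), take $H=2$ and choose $\delta_n$ so that Theorem \ref{T3} applies to $n^{-1}\sin x$. Let $\kappa$ be any smooth function with values in $[1-\ep,1+\ep]$ that equals $\kappa_{\delta_n}(y-5n)$ on $|y-5n|\le2$ for every $n\ge1$.
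\end{proof}

\subsection{Existence of relaxed solutions}

We end by checking that Theorems \ref{T1} and \ref{T2} concern a nonempty class.

\begin{lem}\label{exist}
In every $\delta$-medium, $\delta\ge0$, and for every bounded measurable periodic $f_0$, there is a relaxed solution on $\TT\times\RR$ for all times, with $|m|\le\max\kappa_\pm$.
\end{lem}
\begin{proof}
Fix a smooth function $\vartheta(y)$ that equals $1$ for $y\le-1$ and $0$ for $y\ge1$. Let $u[\rho]$ be the finite energy velocity given by \eqref{stream}, so that $\|u[\rho]\|_{L^2}\le C\|\rho-\vartheta\|_{L^2}$. Let $J_\ep$ be a mollifier and $t_\ep=\ep\lfloor t/\ep\rfloor$. Define $\rho^\ep$ step by step, by transporting $\rho_0$ with the smooth divergence-free field $w^\ep(t)=J_\ep u[\rho^\ep(t_\ep)]$. Then
\[
\frac d{dt}\|\rho^\ep-\vartheta\|_{L^2}\le C\|w^\ep\|_{L^2}\le C\|\rho^\ep(t_\ep)-\vartheta\|_{L^2}.
\]
So on bounded time intervals $w^\ep$ is bounded in $L^2$ and $\pa_t\rho^\ep$ is bounded in $H^{-1}$. Along a subsequence, $\rho^\ep(t)$ and $\rho^\ep(t_\ep)$ converge weakly to some $\rho(t)$ for every $t$, and $w^\ep(t)\rightharpoonup u(t):=u[\rho(t)]$.

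Fix $t$ and $\varphi\in C_c^\infty$. Let $h^\ep$ be the stream function of $u[\rho^\ep(t_\ep)]-u(t)$. With a suitable additive constant, $h^\ep\to0$ in $L^2_{loc}$ by Rellich's theorem. Testing its equation with $\varphi^2h^\ep$ gives $\limsup\|\varphi\nabla h^\ep\|_{L^2}\le\max\kappa_\pm\,\|\varphi\|_{L^2}$. The same bound then holds for $\varphi(w^\ep-u)$. Therefore any weak space-time limit $m$ of $\rho^\ep(w^\ep-u)$ satisfies $|m|\le\max\kappa_\pm$, and $\pa_t\rho+\dv(\rho u+m)=0$.
\end{proof}

\end{document}
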